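# Mass quantization characterizes Toda systems among singular Liouville systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider singular Liouville systems
$$-\Delta u_i=\sum_{j=1}^n a_{ij}e^{u_j}-2\pi(\alpha_i-2)\delta_0,\qquad i=1,\dots,n,$$
where $A=(a_{ij})$ is an arbitrary real matrix with $a_{ii}=2$, and $\alpha_i>0$. We prove that, whatever the $\alpha_i$, the local masses of blowing-up solutions form a finite set only if $A$ is the Cartan matrix of a semisimple Lie algebra.

For $2\times2$ systems with off-diagonal entries $-a,-b<0$ we decide quantization in every case. The local masses are discrete if $ab\ge4$, they are finite for $A_2,B_2,G_2$, and they contain an arc of an ellipse for all other matrices. We realize this arc by solutions of the Dirichlet problem. We also show that the list of local masses conjectured by Battaglia and Pistoia is incomplete, for suitable $\alpha_i$, whenever $a$ or $b$ is not an integer.

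## 1 Introduction

This paper deals with the system
$$-\Delta u_i=\sum_{j=1}^n a_{ij}e^{u_j}-2\pi(\alpha_i-2)\delta_0\quad\text{in }B_1\subset\mathbb R^2,\qquad i=1,\dots,n.\tag{1.1}$$
Here $A=(a_{ij})$ is a real matrix with $a_{ii}=2$, $\alpha\in(0,\infty)^n$, and $u_i-(\alpha_i-2)\log|x|$ is continuous. Any positive diagonal reduces to this one by adding constants to the $u_i$. Such systems arise in Chern–Simons theory, in chemotaxis and in the geometry of holomorphic curves. We pay special attention to
$$A=\begin{pmatrix}2&-a\\-b&2\end{pmatrix},\qquad a,b>0,\tag{1.2}$$
and to the Dirichlet problem
$$-\Delta u_i=\sum_{j=1}^2a_{ij}\lambda_je^{u_j}-2\pi(\alpha_i-2)\delta_0\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega.\tag{1.3}$$

As usual, we consider sequences $u^k$ of solutions to (1.1) with
$$\int_{B_1}e^{u_i^k}\le C,\qquad \operatorname{osc}_{\partial B_1}u_i^k\le C,\qquad \sup_Ku_i^k\le C(K)\ \text{ for }K\Subset B_1\setminus\{0\}.\tag{1.4}$$
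The *local mass* of such a sequence is the vector $\sigma$ given, along a subsequence, by
$$\sigma_i=\frac1{2\pi}\lim_{r\to0}\lim_{k\to\infty}\int_{B_r}e^{u_i^k}.$$
Let $\mathcal M=\mathcal M(A,\alpha)$ be the set of nonzero local masses. We say that the masses are *quantized* if every bounded subset of $\mathcal M$ is finite. Quantization underlies the a priori estimates and degree formulas for these systems, such as the recent ones in [11].

For a single equation, quantization was proved by Brezis and Merle [4] and Li and Shafrir [12], and by Bartolucci and Tarantello [2] in the singular case.

When $A$ is a Cartan matrix, (1.1) is a Toda system. Its local masses were studied by Jost, Lin and Wang [7], Lin, Wei and Zhang [14], Lin, Wei, Yang and Zhang [13] and Lin, Yang and Zhong [15]. Nie [17] has recently completed the classification. For every simple Lie algebra, $\alpha-A\sigma$ lies in the orbit of $\alpha$ under the Weyl group, which is generated by the maps
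$$\rho_i\,q=q-q_iAe_i.\tag{1.5}$$
Quantization is also known for the sinh-Gordon and Tzitzéica equations [8, 6], which correspond to two matrices (1.2) with $ab=4$.

In the opposite direction, entire solutions of cooperative systems have a continuum of masses [5]. Poliakovsky and Tarantello [18] studied radial entire solutions for $a=b\in(0,2)$ with one singular source. They found that for $a\ne1$ the masses run along a curve, and gave conditions on the masses for radial solvability.

For general $a,b>0$, Battaglia and Pistoia [3], extending [16], solved (1.3) by towers of scalar bubbles. Define
$$\beta_0=-\alpha_2,\quad\beta_1=\alpha_1,\quad\beta_{\ell-1}+\beta_{\ell+1}=c_\ell\beta_\ell,\qquad c_\ell=\begin{cases}b&\ell\text{ odd},\\a&\ell\text{ even},\end{cases}\tag{1.6}$$
and $k_{\max}=\sup\{\ell:\beta_1,\dots,\beta_\ell>0\}$. Their *tower masses* are the vectors $(\beta_1+\beta_3+\cdots,\ \beta_2+\beta_4+\cdots)$, with the sums stopped at some $\ell\le k_{\max}$, together with those obtained by exchanging the components. They asked which local masses occur for a general matrix. They also conjectured that only tower masses are admissible when each component looks like a sum of scalar bubbles.

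We address three questions.

- **(Q1)** For which matrices are the local masses finite in number, or quantized?
- **(Q2)** When quantization fails, does it fail for the Dirichlet problem?
- **(Q3)** Is the conjecture of [3] true?

Our main result needs no sign, symmetry or definiteness assumption on $A$. It holds for each fixed $\alpha$, including the regular case $\alpha_i=2$.

**Theorem 1.1.** *Let $A$ be a real $n\times n$ matrix with $a_{ii}=2$ and let $\alpha\in(0,\infty)^n$.*

1. *The set $\mathcal M(A,\alpha)$ is finite if and only if $A$ is the Cartan matrix of a complex semisimple Lie algebra.*
2. *If $DA$ is symmetric and positive definite for some positive diagonal matrix $D$, then the masses are quantized if and only if $A$ is such a Cartan matrix.*

For the matrices (1.2) we obtain a trichotomy. Put
$$P(\sigma)=b\alpha_1\sigma_1+a\alpha_2\sigma_2-Q(\sigma),\qquad Q(\sigma)=b\sigma_1^2-ab\,\sigma_1\sigma_2+a\sigma_2^2 .$$
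For $ab<4$, let $\Gamma$ be the closure of the set of total masses of the radial entire solutions.

**Theorem 1.2.** *Let $a,b,\alpha_1,\alpha_2>0$.*

1. *If $ab<4$ and $a,b\in\mathbb N$, then $\mathcal M$ is the finite set of tower masses.*
2. *If $ab\ge4$, then $\mathcal M$ is infinite and the masses are quantized.*
3. *In all other cases $\mathcal M$ contains $\Gamma$, which is an arc of positive length of the ellipse $P=0$.*

**Theorem 1.3.** *Let $ab<4$. Let $\Omega\ni0$ be a smooth bounded domain invariant under the rotation by $2\pi/N$, where $N\ge1$. Assume that $\beta_\ell\notin2N\mathbb N$ for $1\le\ell\le k_{\max}$. Then for every $\sigma\in\Gamma$ there are $\lambda^k\to0$ and solutions $u^k$ of (1.3) with $\lambda_i^ke^{u_i^k}\rightharpoonup2\pi\sigma_i\delta_0$.*

This applies to discs centred at the origin for all $\alpha$, and to every domain if no $\beta_\ell$ is an even integer.

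**Theorem 1.4.** *Let $a,b>0$ be not both integers. Then for some $\alpha_1,\alpha_2>2$ there is a sequence satisfying (1.1) and (1.4) whose local mass is not a tower mass, although*
$$u_i^k=(\alpha_i-2)\log|x|-\sum_ha_{i,i(h)}\log\big(\varepsilon_{h,k}^2+|x-x_{h,k}|^2\big)+C_{i,k}+o(1)\tag{1.7}$$
*uniformly in $B_1$. The sum is finite, and at each $x_{h,k}$ the component $i(h)$ alone blows up, with a solution of $-\Delta U=2e^U$ as its profile.*

**Remark 1.5.** The "if" parts of Theorem 1.1 and part 1 of Theorem 1.2 follow from [17]. The existence of infinitely many masses for $ab\ge4$ is in [3].

Theorem 1.4 concerns the class (1.4), in which admissible values are classified in the papers cited above. Its solutions have boundary values that are constant up to $o(1)$, not exactly constant.

**Remark 1.6.** Write $ab=4\cos^2\theta$. The curve of radial masses joins the masses of the two tallest towers, and these differ unless $\theta=\pi/m$ with $m\in\mathbb N$. The idea of finding the ends of this curve by radial blow-up analysis comes from [18].

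The difficulty is the case $\theta=\pi/m$. For each $m\geq3$ this is a whole curve of matrices whose towers behave exactly like those of a Toda system. We tell them apart by computing an exponentially small correction to the mass. If $a=1$ or $b=1$, this correction is proportional to
$$(ab-1)(ab-2)(ab-3),$$
which singles out $A_2$, $B_2$ and $G_2$.

Cartan integers are classically known to govern the integrability of Hamiltonians with exponential potentials [1, 10]. The billiard picture and the use of reflection invariants below are borrowed from that theory. Here no first integral is assumed, and only one incoming velocity is available.

**Example 1.7.** Let $\alpha=(2,2)$, $a(1+b)\le1$ and $b(1+a)\le1$. Then
$$\mathcal M=\{(2,0),(0,2)\}\cup\{\sigma:P(\sigma)=0,\ \sigma_1\ge2,\ \sigma_2\ge2\}.$$
Indeed, $k_{\max}=2$ in both orders. So $\Gamma$ contains the ends $(2,2+2b)$ and $(2+2a,2)$ of the displayed arc.

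Conversely, $P=0$ on $\mathcal M$ by Section 5. Moreover $-\Delta u_i\le2e^{u_i}$, so Suzuki's inequality [19] gives
$$u_i(x)\le\frac1{2\pi r}\int_{\partial B_r(x)}u_i-2\log\Big(1-\frac1{4\pi}\int_{B_r(x)}e^{u_i}\Big)_+ .$$
Hence $\sigma_i<2$ forces $\sigma_i=0$. Since $\Gamma$ is connected, it is the whole arc.

**Example 1.8.** The conjecture also fails without singular sources, for $a=b=2-2/N$ with $N\ge3$. See the end of Section 7.

In Section 2 we describe the radial solutions. In Section 3 we prove Theorems 1.1 and 1.2, using the estimate of Section 4 and the blow-up analysis of Section 5. Sections 6 and 7 contain the proofs of Theorems 1.3 and 1.4. Throughout, $\kappa$ denotes a small positive constant.

## 2 The radial solutions

For radial $u$, the function $v(t)=u(e^t)+2t$ solves
$$v''=-Ae^v,\qquad v(t)=\alpha t+d+o(1)\ \text{ as }t\to-\infty,\tag{2.1}$$
for some $d\in\mathbb R^n$. Equivalently,
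$$v(t)=\alpha t+d-\int_{-\infty}^t(t-t')Ae^{v(t')}dt'.$$
A contraction argument on a half-line gives a unique maximal solution. The quantities
$$X=e^v,\qquad f(t)=\int_{-\infty}^tX,\qquad p=v'=\alpha-Af$$
depend continuously on the parameters $e^{d_i}\ge0$. Note that $2\pi f_i(t)=\int_{B_{e^t}}e^{u_i}$.

**Lemma 2.1.** *If solutions of (2.1) satisfy $X^k(t_k)\to0$ and $f^k(t_k)\to\sigma\ne0$, then $\sigma\in\mathcal M$. The same holds for solutions of a principal subsystem, with $\sigma$ extended by zeros.*

*Proof.* Translate $t_k$ to $0$. Since $\{X=0\}$ consists of equilibria of the system for $(p,X)$, we have $X^k\to0$ locally uniformly. The corresponding radial solutions satisfy (1.4) and have local mass $\sigma$. For a subsystem, let the remaining $d_j$ tend to $-\infty$ fast enough. ∎

### 2.1 Towers of bubbles

Given $d^0\in\mathbb R^n$, define a *path* $q(\tau)$ in the cone $\{q\le0\}$ as follows. It equals $\alpha\tau+d^0$ for $\tau\ll0$ and moves linearly in the interior. When it meets a face $\{q_i=0\}$, its velocity $\dot q$ is replaced by $\rho_i\dot q$. We only follow the path as long as each impact involves a single face.

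Let $\tau_\ell$ and $i_\ell$ be the time and the face of the $\ell$-th impact, and let $\beta_\ell=\dot q_{i_\ell}(\tau_\ell-)>0$. After $\ell$ impacts the velocity is $\alpha-A\sigma^{(\ell)}$, where $\sigma^{(\ell)}=\sum_{h\le\ell}\beta_he_{i_h}$.

The scalar bubble
$$w_\beta(t)=\log\frac{\beta^2}{4\cosh^2(\beta t/2)}$$
satisfies $w''=-2e^w$, $(w')^2+4e^w=\beta^2$ and $\int e^w=\beta$.

**Lemma 2.2.** *Let $\bar\tau$ lie strictly between the $\ell$-th impact and the next one, if any. Let $v$ solve (2.1) with $d=Ld^0$. Then, as $L\to\infty$:*

- *$v$ exists up to time $L\bar\tau$, and $v(L\tau)/L\to q(\tau)$ uniformly for $\tau\le\bar\tau$;*
- *there are $t_h=L\tau_h+o(L)$, $h\le\ell$, such that $v_{i_h}(t_h+\cdot)\to w_{\beta_h}$ in $C^2_{\rm loc}$;*
- *the integral of $X$ over the times $t\le L\bar\tau$ at distance more than $R$ from every $t_h$ tends to $0$, when first $L\to\infty$ and then $R\to\infty$.*

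*In particular $f(L\bar\tau)\to\sigma^{(\ell)}$ and $\sigma^{(\ell)}\in\mathcal M$.*

*Proof.* While $q$ stays away from the faces, the forces are $O(e^{-\kappa L})$. So the convergence of $v/L$, $p$ and $f$ holds before the first impact and propagates between impacts.

Consider an impact on the face $i$ with speed $\beta$, and the interval $|t/L-\tau_h|\le\varepsilon$. The derivatives of
$$p_i^2+4X_i\qquad\text{and}\qquad p_j-\tfrac12a_{ji}p_i\quad(j\ne i)$$
are $O\big((1+|p_i|)\sum_{j\ne i}X_j\big)$. As long as $v_j\le-\kappa L$ for all $j\ne i$, these quantities are therefore constant up to $o(1)$. This bounds $p$ independently of $\varepsilon$. So, for small $\varepsilon$, the inequalities $v_j\le-\kappa L$ persist on the whole interval.

Thus $p_i^2+4X_i=\beta^2+o(1)$ there. Fix a small $\eta>0$. The function $v_i$ rises with slope $\beta+O(\eta)$ until $X_i=\eta$. By continuous dependence it then follows a translate of $w_\beta$ until $X_i=\eta$ again. Afterwards it descends with slope $-\beta+O(\eta)$. The first and last stages carry mass $O(\eta)$. Let $t_h$ be the maximum point of $v_i$ and let $\eta\to0$. The last assertion follows from Lemma 2.1. ∎

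### 2.2 The mass curve and the $\beta_\ell$'s

Let $A$ be as in (1.2). With $p=\alpha-Af$, we have
$$P(f+g)=P(f)+bp_1g_1+ap_2g_2-Q(g),\tag{2.2}$$
$$2P(f)=bf_1(\alpha_1+p_1)+af_2(\alpha_2+p_2).\tag{2.3}$$
By (2.3), if $f\ge0$, $f\ne0$ and $P(f)=0$, then some $p_i$ is negative. Differentiation shows that solutions of (2.1) satisfy
$$bX_1+aX_2=P(f).\tag{2.4}$$

For the rest of this section let $ab=4\cos^2\theta$ with $0<\theta<\pi/2$, so that $Q$ is positive definite. Let $v^s$ be the solution with $d=(0,-s)$. Up to translation, every solution has this form.

By (2.4), $f$, $p$ and $X$ are bounded. So $v^s$ is global, $X(+\infty)=0$, and $\sigma(s):=f(+\infty)$ lies on the ellipse $P=0$. Lemma 2.1 gives $\Gamma\subset\mathcal M$. From (2.2) and (2.4) we also get, for $\eta\le1$,
$$X_i(t_0)\le\eta,\ \ p_i(t_0)\le\eta\ \ (i=1,2)\quad\Longrightarrow\quad|f(+\infty)-f(t_0)|\le C\sqrt\eta.\tag{2.5}$$
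Integrability of $X$ gives $p(+\infty)\le0$. Hence, by (2.5), $\sigma(s)$ is continuous.

In fact both entries of $p(+\infty)$ are negative. One of them is, by (2.3). If $p_1(+\infty)=0>p_2(+\infty)$, say, then $p_1(t)\ge-a\int_t^\infty X_2\ge-Ce^{-\kappa t}$. So $v_1$ is bounded below at $+\infty$, which is impossible.

Introduce polar coordinates by
$$p_1=\sqrt a\,r\sin\psi,\qquad p_2=\sqrt b\,r\sin(\theta-\psi).$$
Then $re^{i\psi}$ is a linear function of $p$, and the quadrant $p\ge0$ is the sector $0\le\psi\le\theta$. The map $\rho_1$ is $\psi\mapsto-\psi$, and $\rho_2$ is $\psi\mapsto2\theta-\psi$. Let $(r_0,\phi)$ be the coordinates of $\alpha$, so $0<\phi<\theta$. The solution of (1.6) is
$$\beta_\ell=\sqrt{ab/c_\ell}\;r_0\sin\vartheta_\ell,\qquad\vartheta_\ell=\phi+(\ell-1)\theta,\qquad\ell\in\mathbb Z.\tag{2.6}$$

Take $d^0=(0,-1/\alpha_1)$, so that $s=L/\alpha_1$. By induction, the path hits the two faces alternately, with the speeds (1.6). At the $\ell$-th impact the other coordinate equals $-1/\beta_\ell$, and its velocity changes from $-\beta_{\ell-1}$ to $\beta_{\ell+1}$. After this impact
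$$\psi=\phi+\ell\theta\ \ (\ell\text{ even}),\qquad\psi=-\phi-(\ell-1)\theta\ \ (\ell\text{ odd}).\tag{2.7}$$
There are exactly $k_{\max}$ impacts. By Lemma 2.2 and (2.5), $\sigma(s)\to\sigma^{(k_{\max})}$ as $s\to+\infty$.

**Proposition 2.3.** *As $s\to\pm\infty$, the angle of $A\sigma(s)-\alpha$ tends to $\operatorname{dist}(\pi\mp\phi,2\theta\mathbb Z)$. The two limits differ unless $\pi/\theta\in\mathbb N$.*

*Proof.* We have $\vartheta_{k_{\max}}<\pi\le\vartheta_{k_{\max}+1}$. By (2.7), the opposite of the final velocity has an angle in $[0,\theta]$ congruent to $\pm(\pi-\phi)$ modulo $2\theta$. This gives the limit as $s\to+\infty$. The other limit follows by exchanging the components, which replaces $\psi$ by $\theta-\psi$.

The limits agree only if $2\phi$ or $2\pi$ belongs to $2\theta\mathbb Z$. The first case is excluded by $0<\phi<\theta$. ∎

## 3 Proof of the main theorems

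*Proof of Theorem 1.2.* In part 1 we have $\theta=\pi/m$ with $m\in\{3,4,6\}$, and $k_{\max}=m$. Every element of the Weyl group is an alternating product of at most $m$ reflections. So the claim follows from [17] and Lemma 2.2.

In part 2 all the $\beta_\ell$, $\ell\geq1$, are positive [3], so Lemma 2.2 gives infinitely many masses. Quantization is Proposition 5.1.

In part 3 the continuous curve $\sigma(s)$ is not constant, by Propositions 2.3 and 4.1. Hence $\Gamma\subset\mathcal M$ is an arc of positive length. ∎

**Proposition 3.1.** *Suppose that the masses of $(A,\alpha)$ are quantized. For $i\ne j$ put $a=-a_{ij}$ and $b=-a_{ji}$. Then one of the following holds: $a=b=0$; or $a,b\in\mathbb N$ and $ab<4$; or $a,b>0$ and $ab\ge4$.*

*Proof.* By Lemma 2.1 it suffices to produce, in all other cases, a bounded infinite set of radial masses of the $2\times2$ subsystem. For $a,b>0$ this was just done.

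Otherwise, up to exchanging the components, either $a<0$ or $a=0<b$. Integrating $X_i'=p_iX_i$ gives
$$X_1=f_1(\alpha_1-f_1)+a\int_{-\infty}^tf_2X_1,\qquad X_2=f_2(\alpha_2-f_2)+b\int_{-\infty}^tf_1X_2 .$$
Thus $f_1\le\alpha_1$ and $f_2\le\alpha_2+b_+\alpha_1$. So the solutions with $d=(0,-s)$ are global, $X(+\infty)=0$, and their masses $\sigma(s)$ are bounded.

If $a<0$, the first identity gives $\sigma_1(s)<\alpha_1$, while Lemma 2.2 gives $\sigma_1(s)\to\alpha_1$ as $s\to+\infty$. If $a=0<b$, the second identity gives $\sigma_2(s)<\alpha_2+b\alpha_1$, while Lemma 2.2 gives $\sigma_2(s)\to\alpha_2+b\alpha_1$. In both cases $\sigma(s)$ takes infinitely many values. ∎

*Proof of Theorem 1.1.* If $A$ is a Cartan matrix, we apply [17] to each simple block and find that $\mathcal M$ is finite.

Conversely, let $\mathcal M$ be finite. By Proposition 3.1, $a_{ij}\le0$ for $i\ne j$. After finitely many impacts a path has the form $\rho(\alpha\tau+d^0)$, where $\rho$ is a product of the involutions $\rho_i$. It can then hit two faces $i\neq j$ at once only if $(\rho\alpha)_i>0$ and
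$$(\rho\alpha)_i(\rho d^0)_j=(\rho\alpha)_j(\rho d^0)_i .$$
Choose $d^0$ outside these countably many hyperplanes.

The masses $\sigma^{(\ell)}$ are distinct and belong to $\mathcal M$. So the path has finitely many impacts, and its final velocity is nonpositive. This gives $\sigma\ge0$ with $A\sigma\ge\alpha>0$, and then $\sigma>0$. In particular $2\sigma_i>|a_{ij}|\sigma_j$ for all $i\ne j$, whence $a_{ij}a_{ji}<4$.

By Proposition 3.1, $A$ is a generalized Cartan matrix. An indecomposable generalized Cartan matrix that maps some positive vector to a positive vector is the Cartan matrix of a finite-dimensional simple Lie algebra [9, Corollary 4.3 and Proposition 4.9]. This proves part 1.

In part 2 we have $a_{ij}a_{ji}<4$ by assumption. So quantization implies that $A$ is a generalized Cartan matrix. It is of finite type because $DA$ is positive definite [9, Proposition 4.9]. ∎

## 4 The error in the mass of a tower

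In this section $\theta=\pi/m$ with $m\ge3$. By (2.6), $k_{\max}=m$, no $\beta_\ell$ vanishes, and $\beta_0,\beta_{m+1}<0$.

**Proposition 4.1.** *If $a$ and $b$ are not both integers, then $\sigma(s)$ is not constant.*

The polynomial $I(p)=r^m\cos m\psi$ is invariant under $\rho_1$ and $\rho_2$. Therefore, for $s=L/\alpha_1$,
$$\mathcal E(L):=I(p(+\infty))-I(\alpha)\to0\qquad\text{as }L\to\infty.$$
It suffices to show that $\mathcal E(L)\ne0$ for large $L$, possibly after exchanging the components.

### 4.1 Two almost conserved polynomials

We differentiate polynomials in $(p,X)$ by the rules $X_i'=p_iX_i$ and $p'=-AX$. Throughout, $\{i,j\}=\{1,2\}$. Put
$$\xi_1=p_2+\tfrac b2p_1,\qquad\xi_2=p_1+\tfrac a2p_2,\qquad B_i=p_i^2+4X_i .$$
Both $\xi_i'$ and $B_i'$ are multiples of $X_j$.

**Lemma 4.2.** *There are polynomials $J_i,E_i$ in $(p,X)$ and $G_i$ in $(\xi_i,B_i)$ such that $J_i=I$ at $X=0$, the difference $J_1-J_2$ is divisible by $X_1X_2$, and*
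$$J_i'=2(|a_{ji}|-1)\,G_i\,X_1X_2+X_iX_j^2E_i .\tag{4.1}$$
*If $X=0$ and $p$ is the velocity of the path just before its $\ell$-th impact, then*
$$G_{i_\ell}=-\frac{C_0}{\beta_{\ell-1}\beta_\ell\beta_{\ell+1}},\qquad C_0=m\,r_0^m\sin2\theta\,\sin m\phi>0.\tag{4.2}$$

*Proof.* By invariance, $I$ is a polynomial in $\xi_i$ and $p_i^2$. Let $I_i$ be obtained from it by replacing $p_i^2$ with $B_i$, and put $J=I_1+I_2-I$. On the invariant set $\{X_j=0\}$ we have $J=I_i$, which is conserved there. So $X_1X_2$ divides $J'$.

We construct $J_1$. Write
$$I_2=I+X_2\,g(p)+O(X_2^2),\qquad g=g^0(\xi_1,p_1^2)+p_1g^1(\xi_1,p_1^2).$$
Set $G_1=g^1(\xi_1,B_1)$, $\hat g=g^0(\xi_1,B_1)+p_1G_1$ and
$$J_1=J+X_2(\hat g-g)=I_1+X_2\hat g+O(X_2^2).$$
Then $X_1X_2$ divides $J_1-J$, and hence $J_1'$.

Call a polynomial *reduced* if it has the form $F^0(\xi_1,B_1)+p_1F^1(\xi_1,B_1)$. A reduced polynomial that vanishes at $X_1=0$ is zero. The coefficient of $X_2$ in $J_1'$ is
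$$I_1'/X_2+p_2\hat g-2X_1G_1 .$$
The first term is reduced. Since $p_2=\xi_1-\frac b2p_1$ and $p_1^2=B_1-4X_1$, the second is reduced up to $2bX_1G_1$. So the coefficient equals $2(b-1)X_1G_1$ plus a reduced polynomial. The latter vanishes at $X_1=0$, so it is zero. This proves (4.1) for $i=1$. The construction of $J_2$ is symmetric.

Let $\zeta=re^{i(\psi-\theta)}$. Then $I=-\operatorname{Re}\zeta^m$ and $p_2=-\sqrt b\operatorname{Im}\zeta$, while $\operatorname{Re}\zeta$ is proportional to $\xi_2$. Hence
$$g=4\frac{\partial I}{\partial(p_2^2)}\Big|_{\xi_2}=\frac{2m}b\,\frac{\operatorname{Im}\zeta^{m-1}}{\operatorname{Im}\zeta}=\frac{2m}b\,r^{m-2}\big(\cos m\psi+\sin m\psi\,\cot(\theta-\psi)\big).$$
At $X=0$ this gives
$$G_1=\frac{g(p)-g(\rho_1p)}{2p_1}=\frac{m\sin2\theta\;r^m\sin m\psi}{p_1\,p_2\,(\rho_1p)_2}.$$
Exchanging the components changes the sign of $I$ and preserves $\sin m\psi$. So
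$$G_2=-\frac{m\sin2\theta\;r^m\sin m\psi}{p_2\,p_1\,(\rho_2p)_1}.$$
Before the $\ell$-th impact the denominator is $-\beta_{\ell-1}\beta_\ell\beta_{\ell+1}$, and $\sin m\psi=(-1)^{\ell-1}\sin m\phi$ by (2.7). This proves (4.2). ∎

Note that $|a_{ji}|=c_\ell$ when $i=i_\ell$. We set
$$\gamma_\ell=\frac{c_\ell-1}{\beta_{\ell-1}\beta_\ell\beta_{\ell+1}}.$$
By (2.6), $\beta_{\ell+1}-\beta_{\ell-1}$ has the sign of $\cos\vartheta_\ell$. Hence, for $1\le\ell$ and $\ell+2\le\ell'\le m$,
$$\beta_\ell\ge\beta_{\ell+2}\ \text{ and }\ \beta_{\ell'}\ge\beta_{\ell'-2}\quad\Longrightarrow\quad\ell'=\ell+2\ \text{ and }\ \vartheta_{\ell+1}=\pi/2.\tag{4.3}$$

We also record a consequence of Lemma 2.2 and (2.5). For positive integers $n_1,n_2$, the function $L^{-1}\log(X_1^{n_1}X_2^{n_2})(L\tau)$ converges locally uniformly to the piecewise linear function $n_1q_1+n_2q_2$. This limit increases strictly before $\tau_1$ and decreases strictly after $\tau_m$. Moreover, at large distance from all the $t_\ell$, the velocity $p$ is uniformly close to that of the path, including on the two unbounded intervals.

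### 4.2 The case $a\ne1$ and $b\ne1$

Cut $\mathbb R$ at the midpoints $t_\ell^*=(t_\ell+t_{\ell+1})/2$ into intervals $T_1,\dots,T_m$, with $t_\ell\in T_\ell$. On $T_\ell$ put $i=i_\ell$. Both the supremum and the integral of $X_j$ over $T_\ell$ tend to $0$. So $G_i$ converges uniformly on $T_\ell$ to the value (4.2).

Integrate (4.1) over each $T_\ell$ and add. Since $p$ and $X$ are bounded,
$$\mathcal E=-2C_0\sum_{\ell=1}^m\gamma_\ell\int_{T_\ell}X_1X_2+o\Big(\int_{\mathbb R}X_1X_2\Big)+O\Big(\sum_{\ell=1}^{m-1}(X_1X_2)(t_\ell^*)\Big).$$
The ratio $(X_1X_2)(t^*_\ell+t)/(X_1X_2)(t_\ell^*)$ converges locally uniformly to $e^{(\beta_{\ell+1}-\beta_\ell)t}$, which is not integrable over $\mathbb R$. So the last term is also $o(\int X_1X_2)$.

At $\tau_\ell$ we have $q_1+q_2=-1/\beta_\ell$. Therefore $\int_{T_\ell}X_1X_2=o(\int_{\mathbb R}X_1X_2)$ unless $\beta_\ell=\max_{1\le h\le m}\beta_h$.

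All the maximizing indices have the same $\gamma_\ell$. Indeed, if $\beta_\ell=\beta_{\ell+1}$, then (1.6) gives $\gamma_\ell=\gamma_{\ell+1}=\beta_\ell^{-3}$. If two maximizers $\ell<\ell'$ are not adjacent, then by (4.3) they are $\ell$ and $\ell+2$, and the sequence $(\beta_h)$ is symmetric about $\ell+1$. So again $\gamma_\ell=\gamma_{\ell'}$.

The common value $\gamma$ is nonzero, because $c_\ell\ne1$. Thus
$$\mathcal E=(-2C_0\gamma+o(1))\int_{\mathbb R}X_1X_2\ne0 .$$

### 4.3 The case $a=1$ or $b=1$

Now $\{a,b\}=\{1,c\}$ with $c=ab\notin\{1,2,3\}$. Let $i$ be the index with $|a_{ji}|=1$. By (4.1),
$$\mathcal E=\int_{\mathbb R}X_iX_j^2E_i .$$

We may assume that $\vartheta_h\ne\pi/2$ whenever $c_h=1$. Indeed, $\vartheta_h=\pi/2$ forces $\phi=\theta/2$ and $h=(m+1)/2$. Exchanging the components then preserves $\phi$ and changes $c_h$ into $c$.

Let $\ell$ maximize $\beta_\ell$ among the indices in $[1,m]$ with $c_\ell=c$. It is unique by (4.3). If $c_h=1$ and $1\le h\le m$, then $\beta_h=\beta_{h-1}+\beta_{h+1}<2\beta_\ell$.

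The value of $q_i+2q_j$ at $\tau_h$ is $-2/\beta_h$ if $c_h=1$, and $-1/\beta_h$ if $c_h=c$. So $q_i+2q_j$ has a strict global maximum at $\tau_\ell$. Its slopes on the two sides are $2\beta_\ell-\beta_{\ell-1}>0$ and $\beta_{\ell+1}-2\beta_\ell<0$. By dominated convergence,
$$\frac{\mathcal E}{X_i(t_\ell)}\to\int_{\mathbb R}ZW^2E_i\,dt,\qquad W=e^{w_{\beta_\ell}},\quad Z=\lim_{L\to\infty}\frac{X_i(t_\ell+\cdot)}{X_i(t_\ell)}>0,\tag{4.4}$$
and $ZW^2$ decays exponentially at both ends.

Put $\omega=w_{\beta_\ell}'$. In the limit we have
$$X_i=0,\qquad X_j=W=\frac{\beta_\ell^2-\omega^2}4,\qquad p_j=\omega,\qquad p_i=\frac{Z'}Z=\xi-\frac c2\,\omega,$$
with $\xi$ constant. So every polynomial in $(p,X)$ becomes a polynomial in $\omega$.

Write $J_i-J_j=X_1X_2S$. Differentiate this identity, use (4.1) and (4.2), divide by $X_i(t_\ell)$ and pass to the limit. We get
$$ZW^2E_i=-2C_0\gamma_\ell\,ZW+(ZWS)'.\tag{4.5}$$

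Let $\chi(\omega)=\xi+(1-\frac c2)\omega$, so that $(ZW)'=\chi(\omega)ZW$. Since $c_{\ell\pm1}=1$,
$$\chi(\beta_\ell)=\beta_\ell-\beta_{\ell-1}=-\beta_{\ell-2},\qquad\chi(-\beta_\ell)=\beta_{\ell+1}-\beta_\ell=\beta_{\ell+2}.$$
Hence $\chi(\omega)\chi(-\omega)=-\beta_{\ell-2}\beta_{\ell+2}+(2-c)^2W$. Using $\omega'=-2W$, we obtain
$$\big(ZW\chi(-\omega)\big)'=-\beta_{\ell-2}\beta_{\ell+2}\,ZW+(c-2)(c-3)\,ZW^2 .$$
Eliminating $ZW$ from (4.5) gives a polynomial $\tilde S$ such that
$$ZW^2(E_i-\Lambda)=\big(ZW\tilde S(\omega)\big)',\qquad\Lambda=-\frac{2C_0\,(c-1)(c-2)(c-3)}{\beta_{\ell-2}\beta_{\ell-1}\beta_\ell\beta_{\ell+1}\beta_{\ell+2}}.$$

Divide this identity by $ZW$ and let $t\to\mp\infty$. We find $\chi(\pm\beta_\ell)\tilde S(\pm\beta_\ell)=0$, so $W$ divides $\tilde S$. Thus $ZW\tilde S=O(ZW^2)$ vanishes at both ends, and the limit in (4.4) equals $\Lambda\int ZW^2\ne0$. This completes the proof of Proposition 4.1. ∎

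## 5 Blow-up analysis for $ab\ge4$

**Proposition 5.1.** *If $a,b>0$ and $ab\ge4$, then the masses are quantized.*

*Proof.* The scheme is a bubble decomposition in the spirit of [12, 14]. Let $u^k$ satisfy (1.1) and (1.4), with local mass $\sigma\ne0$. Put $\nu^k=\frac1{2\pi}e^{u^k}dx$, $|\sigma|=\sigma_1+\sigma_2$ and $\mathbf 2=(2,2)$. Green's formula gives, in $B_{1/2}$,
$$\nabla u_i^k(x)=(\alpha_i-2)\frac x{|x|^2}-\sum_ja_{ij}\int_{B_1}\frac{x-y}{|x-y|^2}\,d\nu_j^k(y)+O(1).\tag{5.1}$$
If $\alpha=\mathbf 2$, we translate and shrink the disc so that $\max_iu_i^k$ attains its maximum at the origin.

A *profile* is a vague limit $\nu$ on $\mathbb R^2$, along a subsequence, of the measures $\nu^k$ rescaled by radii $r_k\to0$. Clearly $\nu(\mathbb R^2)\le\sigma$.

*Step 1: structure of the profiles.* This step holds for all $a,b>0$.

Combine (5.1) with the Brezis–Merle inequality [4]. This gives $\varepsilon_0=\varepsilon_0(A,\alpha)>0$ such that the regular parts of the rescaled solutions are bounded above near every point where $\nu$ has mass less than $\varepsilon_0$. Hence $\nu$ has finitely many atoms, each of size at least $\varepsilon_0$. Away from the atoms and the origin, (5.1) bounds the gradients. It follows that:

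- An atom belongs to $\mathcal M(A,\alpha)$ if it sits at the origin, and to $\mathcal M(A,\mathbf 2)$ otherwise.
- The non-atomic part of $\nu_i$ is either zero or $\frac1{2\pi}e^{U_i}dx$, where $U_i$ satisfies (5.1) on $\mathbb R^2$ with $\nu$ in place of $\nu^k$ and no error term.

To an atom $\sigma'$ we attach the velocity $\alpha-A\sigma'$ if it sits at the origin, and $\mathbf 2-A\sigma'$ otherwise. Let $g_i$ be the non-atomic mass of $\nu_i$. Jensen's inequality on small and large circles, with the integrability of $e^{U_i}$, gives
$$g_i>0\quad\Longrightarrow\quad p_i\ge0\text{ at every atom, and }\big(\alpha-A\nu(\mathbb R^2)\big)_i\le0.\tag{5.2}$$

Call radii $r_k\to0$ *empty* if $\nu^k(B_{Rr_k}\setminus B_{r_k/R})\to0$ for all $R$. For such radii the Pohozaev identity
$$P\big(\lim\nu^k(B_{r_k})\big)=0\tag{5.3}$$
holds. To see this, test $\nabla e^{u_i}=e^{u_i}\nabla u_i$ against $V(x)=x\,\eta(x/r_k)$, where $\eta$ is a cut-off equal to $1$ near $0$. Insert (5.1) and add the two identities with weights $b$ and $a$. The double integral symmetrizes, with the bounded kernel
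$$\frac{(V(x)-V(y))\cdot(x-y)}{2|x-y|^2}.$$
This kernel equals $\frac12$ when both points lie in $B_{r_k/R}$, and is $O(R^{-2})$ when one of them lies outside $B_{Rr_k}$ and neither lies in the annulus. Letting $k\to\infty$ and then $R\to\infty$ gives (5.3).

By a diagonal argument, $\sigma$ and $\nu(\mathbb R^2)$ are limits of the form appearing in (5.3). In particular $P=0$ on $\mathcal M$.

*Step 2: some profile has $\nu(\mathbb R^2)=\sigma$ and $\nu(\{0\})\ne\sigma$.*

Fix a small $\varepsilon<\varepsilon_0$ and choose $r_k$ with $|\nu^k(B_{r_k})|=|\sigma|-\varepsilon$. Let $\nu$ be a profile at this scale and let $\sigma'=\nu(\mathbb R^2)$. Then $\nu(\{0\})\ne\sigma$ and $|\sigma-\sigma'|\le\varepsilon$.

Take empty radii $r_k\ll r_k'\le r_k''\to0$ enclosing the masses $\sigma'$ and $\sigma$ in the limit. Profiles at intermediate scales have no atoms off the origin. So $u^k$ has uniformly bounded oscillation on the circles of radius between $r_k'$ and $r_k''$.

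Let $\bar v(t)$ be the mean of $u^k+2t$ on $|x|=e^t$. It tends to $-\infty$ at both ends of this range. Its derivative $\alpha-A\nu^k(B_{e^t})$ stays within $C\varepsilon$ of $p=\alpha-A\sigma$. If $p_i\ne0$ and $\varepsilon$ is small, then $\bar v_i$ is monotone with slope bounded away from zero. Then $\int e^{\bar v_i}dt\to0$ over this range, and $\sigma_i'=\sigma_i$.

By (2.3), some $p_i$ is nonzero. So $\sigma-\sigma'=te_j$ with $tp_j=0$. Now (2.2) and $P(\sigma)=P(\sigma')=0$ give $Q(te_j)=0$, that is, $t=0$.

*Step 3: the atoms determine $\sigma$ up to finitely many choices.*

For the profile of Step 2 write
$$\sigma=\sigma^0+\sigma^1+\dots+\sigma^H+g,\qquad\sigma^0=\nu(\{0\}),\quad\sigma^1,\dots,\sigma^H\in\mathcal M(A,\mathbf 2).$$
We claim that $g_1g_2=0$. If there is an atom, its velocity has a negative entry by (2.3), and (5.2) applies. If there is none and $g_1,g_2>0$, then (5.2) gives $2\sigma_1>a\sigma_2$ and $2\sigma_2>b\sigma_1$, contradicting $ab\ge4$.

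So $g=te_j$. Given the atoms and $j$, the equation $P(\sigma)=0$ leaves at most two values of $t$.

*Step 4: induction on the mass.*

Let $\varepsilon_1=\min\{\varepsilon_0,\alpha_1,\alpha_2\}$. We claim that $\sigma^0=0$ or $|\sigma^0|\le|\sigma|-\varepsilon_1$. This is clear if $H\ge1$.

If $H=0$ and $\sigma^0\ne0$, say with $g=te_2$, then $t>0$. By (2.2), $t=p_2$, where $p=\alpha-A\sigma^0$. Then $p_1<0$ by (2.3). Since
$$bp_1+2p_2=b\alpha_1+2\alpha_2+(ab-4)\sigma_2^0,$$
we get $t\ge\alpha_2$, and the claim follows.

If $\alpha=\mathbf 2$ and $H\ge1$, the origin is an atom too, by our choice of centre. So in the regular case all the atoms have size at most $|\sigma|-\varepsilon_1$. There are at most $|\sigma|/\varepsilon_0$ of them. Step 3 and induction on $\Lambda$, in steps of $\varepsilon_1$, show that $\mathcal M(A,\mathbf 2)\cap\{|\sigma|\le\Lambda\}$ is finite for every $\Lambda$. The same induction, applied now to $\sigma^0$ only, gives the result for every $\alpha$. ∎

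## 6 Linear theory and the Dirichlet problem

**Lemma 6.1.** *Under the assumptions of Theorem 1.3, for all $s$ outside a countable set and all positive multiples $j$ of $N$, the system*
$$\varphi''-j^2\varphi+A\operatorname{diag}(e^{v^s})\varphi=0$$
*has no nonzero bounded solution on $\mathbb R$.*

*Proof.* Fix $j$. Bounded solutions are the fixed points of the compact operator
$$T_s\varphi=\frac1{2j}\,e^{-j|\cdot|}*\big(A\operatorname{diag}(e^{v^s})\varphi\big)$$
on bounded continuous functions.

The map $s\mapsto e^{v^s}\in L^1$ extends holomorphically to a neighbourhood of the real axis. On a half-line $(-\infty,T]$ this follows from the integral equation. For $T$ large, the inequalities $\operatorname{Re}p_i\le-\kappa$ persist on $[T,\infty)$, because $p(+\infty)<0$. By the analytic Fredholm theorem, it suffices to show that $1-T_s$ is injective for large $s$.

Otherwise there are fixed points with $\|\varphi\|_\infty=1$ along a sequence $s\to+\infty$. By Lemma 2.2, a subsequence of $\varphi_{i_\ell}(t_\ell+\cdot)$ converges to a bounded solution of $y''-j^2y+2e^{w_{\beta_\ell}}y=0$. This equation has the solutions
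$$e^{\pm jt}\big(2j\mp\beta_\ell\tanh(\beta_\ell t/2)\big).\tag{6.1}$$
Since $\beta_\ell\ne2j$, no nonzero combination of them is bounded. So the limit is zero for every $\ell$. Lemma 2.2 and (2.5) then give $\|\operatorname{diag}(e^{v^s})\varphi\|_{L^1}\to0$. Hence $\varphi=T_s\varphi\to0$ uniformly, a contradiction. ∎

*Proof of Theorem 1.3.* By continuity of $\sigma(s)$ and a diagonal argument, it suffices to treat $\sigma=\sigma(s)$ with $s$ as in Lemma 6.1. Let $F=e^U$, where $U$ is the corresponding entire solution. Choose $\kappa$ such that $F=O(|y|^{-2-3\kappa})$ at infinity.

Let $\mathcal Y$ be the space of pairs $g$ of measurable functions on $\mathbb R^2$, invariant under the rotation by $2\pi/N$, with
$$\|g\|=\max_i\sup_y\,|y|^{2-\alpha_i}(1+|y|)^{\alpha_i+\kappa}|g_i(y)|<\infty .$$
Define
$$\mathcal G[g](y)=\frac1{2\pi}\int\log\frac{|z|}{|y-z|}\,Ag(z)\,dz,\qquad\mathcal F_0(g)_i=|y|^{\alpha_i-2}e^{d_i+\mathcal G[g]_i}.$$
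Then $\mathcal F_0(F)=F$. The potential $\mathcal G[g]$ is locally Hölder continuous, uniformly for bounded $g$, and
$$\mathcal G[g](y)=-\frac{\log(1+|y|)}{2\pi}\int Ag+O(\|g\|).\tag{6.2}$$
So, on a small ball $\mathcal B$ around $F$, we have $\mathcal F_0(g)_i\le C|y|^{\alpha_i-2}(1+|y|)^{-\alpha_i-2\kappa}$. Thus $\mathcal F_0:\mathcal B\to\mathcal Y$ is compact and of class $C^1$.

We claim that $1-D\mathcal F_0(F)$ is injective. If $g$ is in its kernel, then $\varphi=\mathcal G[g]$ satisfies $g_i=F_i\varphi_i$, $-\Delta\varphi=A\operatorname{diag}(F)\varphi$ and $\varphi(0)=0$. Its nonradial Fourier modes are bounded by (6.2), so they vanish by Lemma 6.1. Its radial mode solves a homogeneous Volterra equation, so it vanishes too. Hence $F$ is an isolated fixed point of index $\pm1$.

Let $\Omega_\delta=\Omega/\delta$. Let $h_\delta[g]$ be the pair of harmonic functions in $\Omega_\delta$, vanishing at $0$, such that
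$$(\alpha_i-2)\log|y|+\mathcal G[g]_i+h_\delta[g]_i\quad\text{is constant on }\partial\Omega_\delta .$$
By (6.2), the boundary values of $h_\delta[g]$ have bounded oscillation. So $|h_\delta[g]|\le C\min\{1,\delta|y|\}$ for $g\in\mathcal B$. The compact maps
$$\mathcal F_\delta(g)_i=\mathbf 1_{\Omega_\delta}\,e^{h_\delta[g]_i}\,\mathcal F_0(g)_i$$
therefore converge to $\mathcal F_0$ uniformly on $\mathcal B$ as $\delta\to0$. By Leray–Schauder theory they have fixed points $F^\delta\to F$ in $\mathcal Y$.

The functions $\log F_i^\delta$ solve the system in $\Omega_\delta$ and are constant on its boundary. Put
$$\lambda_i=\delta^{-2}F_i^\delta\big|_{\partial\Omega_\delta}=O(\delta^\kappa),\qquad\lambda_ie^{u_i(x)}=\delta^{-2}F_i^\delta(x/\delta).$$
Then $u$ solves (1.3), and $\lambda_ie^{u_i}\rightharpoonup2\pi\sigma_i\delta_0$. ∎

## 7 Clusters of scalar bubbles

Let $A$ be as in (1.2). Distinct points $\zeta_h\in\mathbb C\setminus\{0\}$, with types $i(h)\in\{1,2\}$, are *balanced* if
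$$\frac{\alpha_{i(h)}-2}{\zeta_h}=\sum_{l\ne h}\frac{2a_{i(h),i(l)}}{\zeta_h-\zeta_l}\qquad\text{for all }h.\tag{7.1}$$

**Proposition 7.1.** *Let $\alpha_1,\alpha_2\ge2$. Suppose that there is a balanced configuration with $H_i\ge1$ points of type $i$. Then $(2H_1,2H_2)$ is the local mass of a sequence of the form described in Theorem 1.4.*

*Proof. Step 1: the linear operator.* Let $\mathcal X$ be the space of measurable functions on $\mathbb R^2$ with $\|g\|=\sup(1+|y|)^{5/2}|g|<\infty$. The potential $\mathcal N[g]=-\frac1{2\pi}\log|\cdot|*g$ satisfies
$$|\mathcal N[g]|\le C\|g\|\log(2+|y|),\qquad|\nabla\mathcal N[g]|\le\frac{C\|g\|}{1+|y|}.$$
Put $F=4(1+|y|^2)^{-2}$ and
$$Kg=2\big(\mathcal N[g]-\mathcal N[g](0)-\nabla\mathcal N[g](0)\cdot y\big).$$
Then $|Kg|\le C\|g\||y|$, and $g\mapsto FKg$ is compact on $\mathcal X$.

If $g=FKg$, then $\varphi=Kg$ solves $-\Delta\varphi=2F\varphi$, vanishes to first order at $0$ and grows at most linearly. Its Fourier modes of order $0$ and $1$ vanish by the first condition. The higher ones vanish by the second condition and (6.1) with $\beta_\ell=2$. So $1-FK$ is invertible.

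*Step 2: the ansatz.* Fix $R>2\max|\zeta_h|$. Let $\delta_h=\mu_h\delta$ and $y_h=(x-\zeta_h)/\delta_h$. For $g=(g_h)$ with $\|g_h\|\le\delta^{5/4}$, set
$$u_i=2\log\delta+(\alpha_i-2)\log|x|+\sum_ha_{i,i(h)}\Big(\mathcal N[g_h](y_h)-\log\big(\delta_h^2+|x-\zeta_h|^2\big)\Big)+\mathcal H_i,$$
where $\mathcal H_i$ is a harmonic polynomial. For $i=i(h)$ we can write
$$\delta_h^2e^{u_i}=F(y_h)\exp\big(2\mathcal N[g_h](y_h)+\Phi_h(x)+\mathcal H_i(x)\big).$$
Here $\Phi_h$ is the sum of $-\log(4\mu_h^2)$, the source term and the terms with index $l\ne h$.

Choose $\mu_h>0$ so that $\Phi_h(\zeta_h)=0$ when $\delta=0$ and $g=0$. By (7.1), $\nabla\Phi_h(\zeta_h)$ then vanishes as well. Let $\mathcal H_i$ be the real part of a Hermite interpolation polynomial, chosen so that the exponent above vanishes to first order at every $\zeta_h$ of type $i$. Its coefficients are $O(\delta^2+\|g\|/\delta)=O(\delta^{1/4})$. For a small fixed $\eta>0$, the exponent equals
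$$Kg_h(y_h)+O\big(\delta^2(1+|y_h|)^2\big)\qquad\text{in }B_\eta(\zeta_h).\tag{7.2}$$

*Step 3: the fixed point.* For each $i$, partition $B_R$ into measurable sets $\Omega_h\supset B_\eta(\zeta_h)$ indexed by the points of type $i$. Then $u$ solves the system in $B_R$ provided that
$$F+g_h=\delta_h^2e^{u_{i(h)}}\mathbf 1_{\Omega_h}\qquad\text{for all }h,$$
as functions of $y_h$. Write this as $(1-FK)g_h=\mathcal R_h(g)$. The map $\mathcal R$ is continuous and compact.

In $B_\eta(\zeta_h)$, (7.2) gives $|\mathcal R_h|\le C\delta^2(1+|y_h|)^{-2}$. On the rest of $\Omega_h$ we have $e^{u_{i(h)}}\le C\delta^2$, because $a,b>0$ and $\alpha_i\ge2$. So outside $B_\eta(\zeta_h)$,
$$|\mathcal R_h|\le C\big(\delta^4\mathbf 1_{\Omega_h}+|y_h|^{-4}+\delta^{5/4}|y_h|^{-3}\big).$$
Hence $\|\mathcal R_h(g)\|\le C\delta^{3/2}$. For small $\delta$, Schauder's theorem gives a solution with $\|g_h\|\le\delta^{5/4}$.

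As $\delta\to0$, the terms $\mathcal N[g_h]$ and $\mathcal H_i$ tend to zero uniformly in $B_R$, and $e^{u_i}\rightharpoonup4\pi\sum_{i(h)=i}\delta_{\zeta_h}$. The oscillation of $u_i$ on $\partial B_R$ is $O(1/R)+o(1)$. Take $R_k\to\infty$ and, for each $k$, take $\delta$ small enough. The functions $u(R_kx)+2\log R_k$ have the required properties. ∎

*Proof of Theorem 1.4.* We may assume that $a\notin\mathbb N$. We use Stieltjes' description of equilibria by zeros of polynomials [20, §6.7].

Choose an integer $M>a+1$, and $\mu\in(1,M-a)$ with $\mu\notin\mathbb Z$ and $\mu+a\notin\mathbb Z$. The hypergeometric polynomial $Y(z)={}_2F_1(-M,M-\mu-a;1-\mu;z)$ has degree $M$ and solves
$$Y''=\Big(\frac{\mu-1}z+\frac a{z-1}\Big)Y'+\frac{M(M-\mu-a)}{z(z-1)}\,Y.\tag{7.3}$$
We have $Y(0)=1$. Also $Y(1)\ne0$, because the exponents at $z=1$ are $0$ and $1+a\notin\mathbb N$. So the zeros of $Y$ are simple. Give them type 1, give the point $1$ type 2, and set
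$$\alpha_1=2\mu>2,\qquad\alpha_2=2+\frac{2b}a\,M(M-\mu-a)>2.$$

At a zero $\zeta_h$ of $Y$ we have $Y''/Y'=\sum2/(\zeta_h-\zeta_l)$, summed over the other zeros. So (7.3) gives (7.1) at these points. The residue of (7.3) at $z=1$ gives
$$\frac{aY'(1)}{Y(1)}=-M(M-\mu-a),$$
which is (7.1) at the point $1$.

By Proposition 7.1, $(2M,2)$ is the local mass of a sequence of the form (1.7). The second entry of a tower mass is either $0$ or at least $\alpha_2>2$. So $(2M,2)$ is not a tower mass. ∎

Finally we justify Example 1.8. Let $\alpha=(2,2)$ and $a=b=2-2/N$ with $N\ge3$. The roots of $z^N=1$, of type 1, and those of $z^N=-1$, of type 2, are balanced. So $\sigma=(2N,2N)$ is the local mass of a sequence of the form (1.7), and $A\sigma-\alpha=\alpha$.

If $\sigma$ were a tower mass, it would be that of a tallest tower, since its velocity is negative. Proposition 2.3 with $\phi=\theta/2$ would then force $\theta=\pi/m$. This is impossible, because $2\cos(\pi/m)$ is an algebraic integer while $2-2/N$ is not.
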